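# The McKay quivers of G(r,p,n) without branching rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchweitz, Faber, Ingalls and Lewis described the McKay quivers of the reflection groups $G(r,p,n)$ by moving boxes in tuples of Young diagrams. We give a short proof from first principles. One count of pairs of words yields both the vertices and the arrows for $G(r,1,n)$, including $S_n$. One explicit isomorphism then yields the arrows for $G(r,p,n)$, with their multiplicities. The only representation theory assumed is Maschke's theorem and Schur's lemma.

## 1. Introduction

### The theorem

Let $r,p,n$ be positive integers with $p\mid r$, and put $d=r/p$. Let $K$ be an algebraically closed field in which $r\cdot n!\neq0$, and let $\zeta\in K$ be a primitive $r$-th root of unity.

Let $V=K^n$ have basis $e_1,\dots,e_n$. Let $t_j$ be the diagonal matrix with $\zeta$ in place $j$ and $1$ elsewhere. The group $G=G(r,1,n)$ is generated by the $t_j$ and the permutation matrices. The product of the nonzero entries is a character $\theta:G\to K^*$, and
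$$H=G(r,p,n)=\ker\theta^d .$$

The *McKay quiver* of a finite group acting on $V$ has the irreducible modules as vertices. It has $\dim\operatorname{Hom}(V\otimes U,U')$ arrows from $U$ to $U'$.

Let $\mathcal P_m$ be the set of tuples $\lambda=(\lambda^i)_{i\in\mathbb Z/r}$ of Young diagrams with $m$ boxes in total. We call the elements of $\mathbb Z/r$ *colours*. For $\lambda,\mu\in\mathcal P_n$, a *move of colour $i$* from $\lambda$ to $\mu$ removes a box from $\lambda^i$, leaving some $\nu\in\mathcal P_{n-1}$, and then adds a box to $\nu^{i+1}$, giving $\mu$. Let $m(\lambda,\mu)$ be the number of moves from $\lambda$ to $\mu$, that is, the number of such pairs $(i,\nu)$.

Define the shift $\sigma$ by $(\sigma\lambda)^{i+1}=\lambda^i$, and let $[\lambda]$ be the orbit of $\lambda$ under $\sigma^d$. Let $\ell=\ell(\lambda)$ be the least positive multiple of $d$ with $\sigma^\ell\lambda=\lambda$. It divides $r$, and we put $u(\lambda)=r/\ell$. The *fundamental domains* of $\lambda$ are the sets of colours
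$$F_s=\{s\ell,\ s\ell+1,\ \dots,\ s\ell+\ell-1\},\qquad s\in\mathbb Z/u(\lambda).$$

**Theorem.**

1. *Let $S_n=G(1,1,n)$ act on its $(n-1)$-dimensional reflection representation. The vertices of the McKay quiver are the partitions of $n$. For $\lambda\ne\mu$ there is one arrow $\lambda\to\mu$ if $\mu$ is obtained from $\lambda$ by moving one box, and none otherwise. The number of loops at $\lambda$ is one less than the number of distinct parts of $\lambda$.*

2. *For $G(r,1,n)$ with $r>1$, the vertex set is $\mathcal P_n$. There is one arrow $\lambda\to\mu$ if there is a move from $\lambda$ to $\mu$, and none otherwise.*

3. *For $G(r,p,n)$ with $p>1$, the vertices are the pairs $([\lambda],s)$ with $\lambda\in\mathcal P_n$ and $s\in\mathbb Z/u(\lambda)$. The number of arrows from $([\lambda],s)$ to $([\mu],s')$ equals the number of moves from $\lambda$ that have colour in $F_s$ and end in $[\mu]$. Any $\ell(\lambda)$ consecutive colours may be used in place of $F_s$.*

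For $n\ge2$, our hypothesis on $K$ is equivalent to the usual one, that $|H|=r^nn!/p$ be invertible. For $n=1$, part 3 says that the quiver of a cyclic group of order $d$ is an oriented $d$-cycle, which is clear whenever $d$ is invertible. So no field is lost.

### Previous proofs

This is the main theorem of Buchweitz, Faber, Ingalls and Lewis [BFIL, Theorems 3.4, 4.10, 5.16]. They state part 3 as a sufficient condition for an arrow. The form above also gives necessity and the exact multiplicity.

Part 1 is classical. Goupil and Chauve [GC] obtain it from the Frobenius characteristic map as the operator $s_1s_1^\perp-1$. The closely related decomposition of $V^{\otimes k}$ was found by Orellana [O] for $G(r,1,n)$ and by Mishra and Srivastava [MiS] for $G(r,p,n)$.

The standard argument writes $V\otimes-$ as a restriction, a twist and an induction, and then quotes a branching rule. A recent instance is [GJL, Lemma 3.2]. The simplest proof of the whole theorem known to me is that of [BFIL], which follows this route.

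- Part 1 uses the classification of irreducible $S_n$-modules, Young's branching rule, Frobenius reciprocity and the tensor identity for induced modules.
- Part 2 uses the tableau modules of Ariki and Koike [AK], the action of the generators on them, and their branching rule. That rule is then refined to the subgroup $G(r,1,n-1)\times\mu_r$.
- Part 3 uses a tableau description of twisting by $\theta$ and Stembridge's classification [St]. It then needs a lemma that a move destroys the symmetry of a tuple, a divisibility lemma, and separate cases according to whether the source splits on restriction to $H$.

### What is new

The contribution is the proof, which has two steps.

1. **One count gives both vertices and arrows** (Lemma 2). Counting pairs of words constructs the irreducible $G$-modules. The same count with one position marked gives the arrows, for all $r\ge1$ at once. No tableaux, induced modules, branching rules or character values are needed, and no classification is assumed.

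2. **One map handles the splitting** (Lemma 4). The map $e_j\otimes v\mapsto e_j\otimes t_jv$ shows that the $H$-constituents of an irreducible $G$-module become isomorphic after tensoring with $V$. This replaces the symmetry lemma, the divisibility lemma and the case distinction.

The other ingredients are classical, and we prove them too. Extracting irreducibles from permutation modules by Cauchy's identity is Frobenius's method [FH, §4.3], extended to wreath products by Specht (see [Mac, Ch. I, App. B]). Modules of coloured words are familiar from Schur–Weyl duality (see [MaS, §3]). Lemma 3 is the usual Clifford theory for a cyclic quotient, as in [St, §6].

## 2. Three facts about polynomials

Take the alphabet $A=\mathbb Z/r\times\{1,\dots,n\}$, and give the letter $a=(i,k)$ the colour $c(a)=i$. Introduce variables $x_a,y_a$ for $a\in A$, and put
$$X_i=\sum_{c(a)=i}x_a,\qquad Y_i=\sum_{c(a)=i}y_a .$$
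Call a pair of letters $(a,b)$ *matched* if $c(a)=c(b)$. Let
$$\Omega_m=\sum x_{a_1}y_{b_1}\cdots x_{a_m}y_{b_m},$$
summed over all multisets $\{(a_1,b_1),\dots,(a_m,b_m)\}$ of $m$ matched pairs.

For a partition $\kappa$ with at most $n$ parts, put $D_\kappa(z)=\det(z_k^{\kappa_l+n-l})_{1\le k,l\le n}$. Thus $\Delta=D_\varnothing$ is the Vandermonde determinant, and $s_\kappa=D_\kappa/\Delta$ is the Schur polynomial. For $\lambda\in\mathcal P_m$ with $m\le n$, put
$$s_\lambda(x)=\prod_i s_{\lambda^i}(x_{i,1},\dots,x_{i,n}).$$
Its lexicographically leading term is $x^\lambda=\prod_{i,k}x_{i,k}^{\lambda^i_k}$.

**Lemma 1** (classical; see [Mac, Ch. I, §§3–5]).

(a) *The $s_\lambda$ with $\lambda\in\mathcal P_n$ form a $\mathbb Z$-basis of the homogeneous integer polynomials of degree $n$ that are symmetric in the variables of each colour.*

(b) *For $\nu\in\mathcal P_{n-1}$ we have $X_i\,s_\nu(x)=\sum_\lambda s_\lambda(x)$, summed over the $\lambda\in\mathcal P_n$ obtained by adding a box to $\nu^i$.*

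(c) *For $m\le n$ we have $\Omega_m=\sum_{\nu\in\mathcal P_m}s_\nu(x)s_\nu(y)$.*

*Proof.* By taking products over the colours, it suffices to treat one colour.

(a) Multiplication by $\Delta$ is a bijection from symmetric to alternating polynomials, and the $D_\kappa$ are a basis of the latter.

(b) The product $(x_1+\dots+x_n)D_\nu$ is the sum of the $n$ determinants obtained by raising one exponent $\nu_l+n-l$ by $1$. Those that do not correspond to a partition have two equal columns and vanish.

(c) Since $(1-x_ky_l)^{-1}=\sum_{e\ge0}x_k^ey_l^e$, the Cauchy–Binet formula gives
$$\det\big((1-x_ky_l)^{-1}\big)_{k,l}=\sum_\kappa D_\kappa(x)D_\kappa(y).$$
Multiply by $\prod_{k,l}(1-x_ky_l)$. The left side becomes a polynomial that is alternating in $x$ and in $y$, of degree at most $n-1$ in each variable. It is therefore a constant times $\Delta(x)\Delta(y)$, and the lowest-degree term on the right shows that the constant is $1$. Hence
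$$\prod_{k,l}(1-x_ky_l)^{-1}=\sum_\kappa s_\kappa(x)s_\kappa(y).$$
Now take the part of degree $m$ in $x$. ∎

## 3. The groups G(r,1,n)

Let $R$ be the representation ring of $G$ over $K$, with the $\mathbb Z$-valued bilinear form $\langle M,N\rangle=\dim\operatorname{Hom}_G(M,N)$. The irreducible modules form an orthonormal $\mathbb Z$-basis. We extend the form linearly to polynomials with coefficients in $R$.

The *content* $\alpha\in\mathbb N^A$ of a word $w=w_1\cdots w_n\in A^n$ records how often each letter occurs. Let $M_\alpha$ be the vector space whose basis is the set of words of content $\alpha$. It is a $G$-module: $S_n$ permutes the positions, and
$$t_jw=\zeta^{c(w_j)}w .$$
Permuting the letters of one colour gives an isomorphic module. So by Lemma 1(a) there are unique $\chi_\lambda\in R$ with
$$M(x):=\sum_\alpha M_\alpha\,x^\alpha=\sum_{\lambda\in\mathcal P_n}\chi_\lambda\,s_\lambda(x).\tag{1}$$

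**Lemma 2.** *We have*
$$\langle M(x),M(y)\rangle=\Omega_n,\qquad \langle V\otimes M(x),M(y)\rangle=\Omega_{n-1}\sum_{i\in\mathbb Z/r}X_iY_{i+1}.$$

*Proof.* A linear map $M_\alpha\to M_\beta$ is a matrix indexed by pairs of words $(w,w')$. It commutes with all the $t_j$ exactly when it is supported on pairs for which every $(w_j,w'_j)$ is matched. It commutes with $S_n$ exactly when it is constant on $S_n$-orbits. So $\langle M_\alpha,M_\beta\rangle$ is the number of orbits of such pairs. Such an orbit is just a multiset of $n$ matched pairs of letters. This gives the first formula.

The module $V\otimes M_\alpha$ has the basis $e_k\otimes w$, which $S_n$ permutes. Each $t_j$ scales $e_k\otimes w$ as it scales $w$, except that $t_k$ contributes an extra factor $\zeta$. So we now count orbits of triples $(k,w,w')$ with $c(w'_k)=c(w_k)+1$ and with $(w_j,w'_j)$ matched for $j\ne k$. Such an orbit consists of one marked pair $(a,b)$ with $c(b)=c(a)+1$, together with a multiset of $n-1$ matched pairs. This gives the second formula. ∎

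By Lemma 1(c) and (b), the two right-hand sides are
$$\sum_\lambda s_\lambda(x)s_\lambda(y)\qquad\text{and}\qquad\sum_{i,\nu}X_is_\nu(x)\cdot Y_{i+1}s_\nu(y)=\sum_{\lambda,\mu}m(\lambda,\mu)\,s_\lambda(x)s_\mu(y).$$
Substitute (1) into the left-hand sides and compare coefficients of $s_\lambda(x)s_\mu(y)$:
$$\langle\chi_\lambda,\chi_\mu\rangle=\delta_{\lambda\mu},\qquad\langle V\otimes\chi_\lambda,\chi_\mu\rangle=m(\lambda,\mu).\tag{2}$$

**The vertices.** By the first equation in (2), the $\chi_\lambda$ are, up to sign, distinct irreducible modules. Moreover,
$$\langle M(x),\chi_\lambda\rangle=s_\lambda(x).\tag{3}$$
This polynomial has leading coefficient $1$, so the sign is $+$. Write $V_\lambda$ for the irreducible module $\chi_\lambda$.

There are no other irreducibles. Any irreducible $U$ contains a common eigenvector $v$ of the $t_j$, say $t_jv=\zeta^{c_j}v$. The word $w=(c_1,1)(c_2,2)\cdots(c_n,n)$ has the same eigenvalues and has distinct letters. Hence $\pi w\mapsto\pi v$, for $\pi\in S_n$, defines a nonzero $G$-map $M_\alpha\to U$, where $\alpha$ is the content of $w$. By (1), $U$ is one of the $V_\lambda$.

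**The arrows.** By the second equation in (2), the quiver of $G$ on $V$ has $m(\lambda,\mu)$ arrows from $\lambda$ to $\mu$. If $\lambda\ne\mu$, then $m(\lambda,\mu)\le1$, because the intermediate tuple $\nu$ must be $\lambda\cap\mu$.

If $r>1$, a move of colour $i$ shrinks $\lambda^i$, so $m(\lambda,\lambda)=0$. This proves part 2.

If $r=1$, then $m(\lambda,\lambda)$ is the number of removable boxes of $\lambda$, which is the number of distinct parts. Here $V$ is the sum of the reflection representation and the trivial one. Discarding the trivial summand removes one loop at each vertex. This proves part 1. ∎

Finally, raising the colour of every letter by $1$ has the same effect on $M_\alpha$ as tensoring with $\theta$. So (1) gives
$$\theta\otimes V_\lambda\cong V_{\sigma\lambda}.\tag{4}$$

## 4. The groups G(r,p,n)

Put $t=t_1$. The quotient $G/H$ is cyclic of order $p$ and is generated by the coset $tH$, which contains every $t_j$.

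**Lemma 3.** *The restrictions of $V_\lambda$ and $V_\mu$ to $H$ are isomorphic if $[\lambda]=[\mu]$, and have no common constituent otherwise. Moreover,*
$$V_\lambda=\bigoplus_{s\in\mathbb Z/u(\lambda)}U_{\lambda,s},\qquad tU_{\lambda,s}=U_{\lambda,s+1},$$
*where the $U_{\lambda,s}$ are pairwise non-isomorphic irreducible $H$-modules.*

*Proof.* The operator $f\mapsto tft^{-1}$ on $\operatorname{Hom}_H(V_\lambda,V_\mu)$ has order dividing $p$. Its $\zeta^{kd}$-eigenspace is $\operatorname{Hom}_G(\theta^{kd}\otimes V_\lambda,V_\mu)$. By (4) and Schur's lemma,
$$\dim\operatorname{Hom}_H(V_\lambda,V_\mu)=\#\{k\in\mathbb Z/p:\sigma^{kd}\lambda=\mu\}.\tag{5}$$
Equations (4) and (5) give the first assertion.

Write $\ell=\ell(\lambda)$ and $u=u(\lambda)$. Then $\omega=\zeta^\ell$ is a primitive $u$-th root of unity. An isomorphism $\theta^\ell\otimes V_\lambda\to V_\lambda$ is an invertible $H$-endomorphism $J$ of $V_\lambda$ with $tJ=\omega Jt$. Since $J^u$ commutes with $G$, we may rescale $J$ so that $J^u=1$.

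Put $U_{\lambda,s}=\ker(J-\omega^{-s})$. These $H$-submodules have direct sum $V_\lambda$ and satisfy $tU_{\lambda,s}=U_{\lambda,s+1}$, so all $u$ of them are nonzero. By (5), $\dim\operatorname{End}_H(V_\lambda)=u$. This forces them to be irreducible and pairwise non-isomorphic. ∎

Every irreducible $H$-module occurs in $KH\subseteq KG$, and hence in some $V_\lambda$. Fixing one $\lambda$ in each orbit, we therefore obtain the vertices $([\lambda],s)\leftrightarrow U_{\lambda,s}$ of part 3.

**Lemma 4.** *As $H$-modules, $V\otimes U_{\lambda,s}\cong V\otimes U_{\lambda,s+1}$.*

*Proof.* Define an invertible linear map $\Phi$ of $V\otimes V_\lambda$ by
$$\Phi(e_j\otimes v)=e_j\otimes t_jv .$$
If $g\in G$ sends $e_j$ to a multiple of $e_k$, then $gt_j=t_kg$. Hence $\Phi$ commutes with $G$. Since every $t_j$ lies in $tH$, the map $\Phi$ sends $V\otimes U_{\lambda,s}$ onto $V\otimes U_{\lambda,s+1}$. ∎

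**Proof of part 3.** Let $N$ be the multiplicity of $U_{\mu,s'}$ in $V\otimes U_{\lambda,s}$. Let $N_i$ be the number of moves of colour $i$ from $\lambda$ that end in $[\mu]$.

We count the multiplicity of $U_{\mu,s'}$ in $V\otimes V_\lambda$ in two ways. By Lemma 4 it is $u(\lambda)N$. By (2) and Lemma 3 it is the number of moves from $\lambda$ that end in $[\mu]$. Thus
$$u(\lambda)\,N=\sum_{i\in\mathbb Z/r}N_i .$$
With $\ell=\ell(\lambda)$, the shift $\sigma^\ell$ fixes $\lambda$, preserves $[\mu]$, and adds $\ell$ to the colour of a move. So $N_{i+\ell}=N_i$. Since $r=u(\lambda)\ell$, we conclude that
$$N=\sum_{i\in F}N_i$$
for every set $F$ of $\ell$ consecutive colours, and in particular for $F=F_s$. ∎

## 5. Agreement with the usual conventions

The proof is complete. These remarks only match our notation with that of [BFIL].

**Labels.** By (3), the lexicographically largest $\alpha$ for which $V_\lambda$ occurs in $M_\alpha$ is $\alpha=\lambda$. For $r=1$ this is the usual characterisation of the Specht module $S^\lambda$.

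For general $r$, consider the module usually labelled $\lambda$. On each joint eigenspace of the $t_j$, exactly $|\lambda^i|$ of them act by $\zeta^i$. That eigenspace is the module $\boxtimes_iS^{\lambda^i}$ for its stabiliser in $S_n$. A $G$-map from $M_\alpha$ amounts to a vector that has the eigenvalues of a given word of content $\alpha$ and is fixed by the stabiliser of that word. So the largest $\alpha$ admitting a nonzero map is again $\lambda$, and our labels are the usual ones. Our colour $i\in\{0,\dots,r-1\}$ is position $i+1$ in [BFIL].

**Fundamental domains.** Our $F_s$ are the blocks of $r/u(\lambda)$ components used in the examples of [BFIL, §5]. Read literally, [BFIL, Definition 5.6] names a block of only $d$ components. Any such block lies within $\ell(\lambda)$ consecutive colours, so part 3 implies their statement under either reading.

**Example.** Let $H=G(3,3,3)$. For $\lambda=((1),(1),(1))$ we have $\ell=1$ and $u=3$. Each of the three vertices $([\lambda],s)$ has one arrow to $[(\varnothing,(2),(1))]$ and one to $[(\varnothing,(1,1),(1))]$.

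For $\lambda=((2),(1),\varnothing)$ we have $u=1$, and the moves end at
$$((1),(2),\varnothing),\qquad((1),(1,1),\varnothing),\qquad((2),\varnothing,(1)).$$
The first and third lie in one orbit, giving a double arrow. Both computations agree with [BFIL, §5.2].
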